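\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\action}{\curvearrowright}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\title[Recurrence without invariant measures]{A short proof that recurrence does not yield invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inselmann and Miller proved that if a Borel action of a locally compact Polish group on a standard Borel space is equipped with a Borel cocycle, and no orbit carries a cocycle-invariant probability measure, then some invariant Borel set carries no such measure and yet has the same recurrence spectrum as the whole space. We give a short proof based on a convolution, a weak limit, and the Borel--Cantelli lemma. It does not use ergodic decomposition, cross sections, or the theory of countable Borel equivalence relations.
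\end{abstract}

\maketitle

Suppose that $G$ is a locally compact Polish group and $G \action X$ is a Borel action on a standard Borel space. A \emph{cocycle} is a map $\rho \colon G \times X \to (0,\infty)$ satisfying the identity $\rho(gh,x) = \rho(g,hx)\rho(h,x)$. Given a Borel cocycle $\rho$, a Borel measure $\mu$ on $X$ is \emph{$\rho$-invariant} if $\mu(gA) = \int_A \rho(g,x)\,d\mu(x)$ whenever $g \in G$ and $A$ is Borel. Equivalently,
\begin{equation}\label{invariance}
  \int u \,d\mu = \int u(gx)\rho(g,x)\,d\mu(x)
\end{equation}
whenever $g \in G$ and $u \colon X \to [0,\infty]$ is Borel. We call a Borel set \emph{$\rho$-null} if every $\rho$-invariant Borel probability measure vanishes on it. Conditioning on an invariant Borel set of positive measure preserves $\rho$-invariance, so an orbit is $\rho$-null exactly when it carries no $\rho$-invariant probability measure.

For $A \subseteq X$, put $\Delta(A) = \{g \in G \mid A \cap gA \neq \emptyset\}$. Given an upward-closed family $\calF$ of subsets of $G$, we call an invariant Borel set $C$ \emph{$\calF$-recurrent} if $\Delta(A) \in \calF$ for every Borel set $A \subseteq C$ that is \emph{$\sigma$-complete in $C$}, meaning that countably many of its translates cover $C$. An equivalence relation is \emph{smooth} if its classes are the non-empty fibers of a Borel map into a standard Borel space, which can be taken to be $2^\N$. The \emph{recurrence spectrum} of $G \action X$ consists of those $\calF$ for which every smooth equivalence relation containing the orbit equivalence relation $E_G^X$ has an $\calF$-recurrent class.

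Answering a question of Nadkarni, Eigen--Hajian--Nadkarni found a Borel automorphism with neither an invariant probability measure nor a weakly wandering Borel set meeting every orbit (see \cite{EHN93}). Inselmann--Miller introduced the recurrence spectrum and showed that such examples are unavoidable: if all orbits are $\rho$-null, then the action on some $\rho$-null invariant Borel set has the same recurrence spectrum as $G \action X$ (see \cite[Theorem 4.7]{IM20}, and also \cite{Ins19}).

The substance of their theorem is the construction of a suitably comeager $\rho$-null set. For this, they use the uniform ergodic decomposition of Greschonig--Schmidt \cite{GS00} and transfer the ergodic measures to a countable section provided by Kechris \cite{Kec92}. They build a new cocycle there by Lebesgue differentiation, and appeal to the proof of the Kechris--Miller generic compressibility theorem \cite[Theorem 13.1]{KM04}. They then assemble the resulting sets using the Kuratowski--Ulam theorem, Srivastava's selection theorem \cite{Sri79}, and uniformization for sets with large sections.

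Here we prove the same theorem without any of these tools. Our model is the case of the constant cocycle and a continuous action of a countable group with infinite orbits. There each point has a neighborhood with $n$ disjoint translates, which has measure at most $1/n$ for all invariant probability measures at once. One can therefore imitate the classical construction of a comeager Lebesgue-null set (see, for example, \cite[Chapter 1]{Oxt80}). We show that such uniformly small neighborhoods exist in general, after a change of cocycle and topology.

Beyond textbook facts on measure and category, we use only the following theorem of Becker--Kechris, which is also used in \cite{IM20}: every Borel action of a Polish group on a standard Borel space is continuous for some Polish topology generating the Borel sets (see \cite[Theorem 5.2.1]{BK96}).

In \S\ref{cocycles}, we make the cocycle continuous and obtain the small neighborhoods. In \S\ref{comeager}, we build a comeager null set from them. In \S\ref{spectra}, we check that passing to this set leaves the recurrence spectrum unchanged. Throughout, $G$ is a locally compact Polish group and all measures are Borel.

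\section{Continuous cocycles}\label{cocycles}

We first note that, as far as null sets are concerned, every Borel cocycle may be assumed continuous. The proof combines two familiar devices: smoothing by convolution, and the Radon--Nikodym factor map $x \mapsto \rho(\cdot,x)$. For stationary actions satisfying a Harnack-type condition, compact models with continuous cocycles have been obtained by Avraham-Re'em--Bj\"orklund \cite{AB26}. We will need neither compactness nor completeness.

\begin{proposition}\label{model}
Suppose that $\rho$ is a Borel cocycle for a Borel action of $G$ on a standard Borel space $X$. Then there are an invariant Borel set $Y \subseteq X$ with $\rho$-null complement, a separable metrizable topology $\tau$ generating the Borel subsets of $Y$, and a cocycle $\rho'$ for $G \action Y$ such that:
\begin{enumerate}
  \item[(a)] A Borel subset of $Y$ is $\rho'$-null if and only if it is $\rho$-null.
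  \item[(b)] Both $G \action Y$ and $\rho'$ are jointly continuous with respect to $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a right Haar measure $\lambda$ on $G$, and let $Y$ be the set of $x \in X$ for which $\rho(\cdot,x)$ is $\lambda$-integrable on compact sets. It is Borel, since countably many compact sets suffice, and invariant, since $\rho(h,gx) = \rho(hg,x)/\rho(g,x)$. Its complement is $\rho$-null, since
\[
  \int_X \int_K \rho(h,x)\,d\lambda(h)\,d\mu(x) = \int_K \mu(hX)\,d\lambda(h) = \lambda(K) < \infty
\]
for all compact $K \subseteq G$ and $\rho$-invariant probability measures $\mu$.

Fix a compactly supported continuous function $\phi \colon G \to [0,\infty)$ with $\int \phi\,d\lambda = 1$. Define a Borel function $f \colon Y \to (0,\infty)$ and a Borel cocycle $\rho'$ by
\[
  f(x) = \int \phi(h)\rho(h,x)\,d\lambda(h), \qquad
  \rho'(g,x) = \frac{f(gx)\rho(g,x)}{f(x)}.
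\]
Replacing $u$ with $uf$ in \eqref{invariance} shows that a $\sigma$-finite measure $\mu$ on $Y$ is $\rho$-invariant if and only if $f\mu$ is $\rho'$-invariant. In this case the two measures have the same total mass, as Tonelli's theorem gives
\[
  \int f\,d\mu = \int \phi(h)\mu(hY)\,d\lambda(h) = \mu(Y).
\]
So multiplication by $f$ is a bijection from the $\rho$-invariant probability measures to the $\rho'$-invariant ones. As it preserves null sets, (a) follows.

The cocycle identity and the right invariance of $\lambda$ give
\[
  \rho'(g,x) = \frac{1}{f(x)} \int \phi(hg^{-1})\rho(h,x)\,d\lambda(h),
\]
which is continuous in $g$ by dominated convergence. Hence $\Phi(x) = \rho'(\cdot,x)$ belongs to the separable metrizable space $C(G)$ of continuous real functions, under uniform convergence on compact sets. The map $\Phi \colon Y \to C(G)$ is Borel, because the supremum of a continuous function on a compact set can be computed on a countable dense subset.

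Give $X$ a Polish topology that generates its Borel sets and makes the action continuous. Let $\tau$ be the topology on $Y$ induced by the Borel injection $x \mapsto (x,\Phi(x))$ into $X \times C(G)$. It is separable and metrizable, and generates the Borel subsets of $Y$. If $g_n \to g$ in $G$ and $x_n \to x$ in $\tau$, then $\rho'(g_n,x_n) = \Phi(x_n)(g_n) \to \rho'(g,x)$, so $\rho'$ is jointly continuous. It follows that
\[
  \Phi(g_nx_n)(h) = \frac{\rho'(hg_n,x_n)}{\rho'(g_n,x_n)}
  \longrightarrow \frac{\rho'(hg,x)}{\rho'(g,x)} = \Phi(gx)(h)
\]
uniformly for $h$ in compact sets. As $g_nx_n \to gx$ in $X$, this convergence also holds in $\tau$, which proves (b).
\end{proof}

For a homeomorphism of a compact metric space and the constant cocycle, the next fact is well known from the study of orbit capacity (see \cite{Lin99} and \cite[\S2]{Buc13}). In a non-compact space, mass can escape in the limit. As in the construction of invariant measures by Oxtoby--Ulam \cite{OU39}, it is enough that some of it stays on a compact set.

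\begin{proposition}\label{neighborhoods}
Suppose that $\rho$ is a continuous cocycle for a continuous action of $G$ on a separable metrizable space $Y$, $L \subseteq Y$ is compact and $\rho$-null, and $\epsilon > 0$. Then there is an open set $V \supseteq L$ such that $\mu(V) \le \epsilon$ for all $\rho$-invariant probability measures $\mu$.
\end{proposition}

\begin{proof}
View $Y$ as a subspace of the Hilbert cube $Q$. If the conclusion fails, then for each $n \ge 1$ there is a $\rho$-invariant probability measure $\mu_n$ giving mass greater than $\epsilon$ to the open $(1/n)$-neighborhood of $L$ in $Y$. Passing to a subsequence, we can assume that these measures, regarded as measures on $Q$, converge weakly to a probability measure $\nu$. For all compact $K \subseteq Y$, we have
\begin{equation}\label{limit}
  \nu(K) = \inf \bigl\{ \limsup\nolimits_n \mu_n(V) \bigm| V \supseteq K \text{ is open in } Y \bigr\}.
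\end{equation}
Indeed, the portmanteau theorem (see, for example, \cite[Theorem 17.20]{Kec95}) gives $\le$ when applied to an open subset of $Q$ whose trace on $Y$ is $V$, and gives $\ge$ when applied to the closed $\delta$-neighborhoods of $K$ in $Q$, as $\delta \to 0$. In particular, $\nu(L) \ge \epsilon$.

The invariant set $GL$ is $\sigma$-compact, and therefore Borel in $Q$. We will show that the restriction of $\nu$ to $GL$ is $\rho$-invariant. After normalization, this contradicts the assumption that $L$ is $\rho$-null.

Fix $g \in G$. Suppose first that $A \subseteq GL$ is Borel and $0 < a < \rho(g,\cdot) < b$ on $A$, for constants $a$ and $b$. Then
\begin{equation}\label{bounds}
  a\nu(A) \le \nu(gA) \le b\nu(A).
\end{equation}
To see this, we can assume that $A$ is compact, by inner regularity and the fact that $g$ is a homeomorphism of $Y$. The bounds on $\rho(g,\cdot)$ persist on all sufficiently small open sets $V \supseteq A$, so $a\mu_n(V) \le \mu_n(gV) \le b\mu_n(V)$ for such $V$, and \eqref{bounds} follows from \eqref{limit}.

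Given an arbitrary Borel set $A \subseteq GL$ and $r > 1$, apply \eqref{bounds} to each of the sets $\{x \in A \mid r^i \le \rho(g,x) < r^{i+1}\}$, with $a = r^{i-1}$ and $b = r^{i+1}$. Summing over $i \in \Z$ shows that each of $\nu(gA)$ and $\int_A \rho(g,x)\,d\nu(x)$ is at most $r^2$ times the other. Now let $r \to 1$.
\end{proof}

\section{Comeager null sets}\label{comeager}

We call an equivalence relation $F$ on a Polish space \emph{admissible} if its classes are $G_\delta$ and the saturation $[V]_F$ of each open set $V$ is Borel. A set $A$ is \emph{meager in} a class $C$ if $A \cap C$ is meager in the Polish space $C$, and similarly for comeager. The following is a version of the Montgomery--Novikov theorem, with the usual proof (see, for example, \cite[Theorem 16.1]{Kec95}).

\begin{proposition}\label{quantifier}
Suppose that $F$ is an admissible equivalence relation on a Polish space $X$ and $A \subseteq X$ is Borel. Then so is $A^+ = \{x \in X \mid A \text{ is non-meager in } [x]_F\}$.
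\end{proposition}

\begin{proof}
Consider the family of Borel sets $A$ such that $(A \cap V)^+$ is Borel for all open $V$. It contains the open sets, as $V^+ = [V]_F$, and it is closed under countable unions. It is also closed under complements, since the Baire property of $A$ in each class gives $(V \setminus A)^+ = \bigcup_W (W^+ \setminus (A \cap W)^+)$, where $W$ ranges over the subsets of $V$ in a countable basis.
\end{proof}

We can now prove the generic compressibility theorem of Inselmann--Miller, stated for continuous actions in \cite[Theorem 4.4]{IM20}. As in the category arguments of \cite[\S\S12--13]{KM04}, we choose one set from each of a sequence of countable covers. Here the least suitable index will do, so no selection theorem is needed.

\begin{theorem}\label{generic}
Suppose that $\rho$ is a Borel cocycle for a Borel action of $G$ on a Polish space $X$, all orbits are $\rho$-null, and $F \supseteq E_G^X$ is admissible. Then some $\rho$-null invariant Borel set is comeager in every $F$-class.
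\end{theorem}

\begin{proof}
Take $Y$, $\tau$, and $\rho'$ from Proposition \ref{model}. Fix compact sets $K_0 \subseteq K_1 \subseteq \cdots$ containing $1_G$ such that each compact subset of $G$ lies in one of them. For $x \in Y$ and $n \in \N$, the set $K_nx$ is $\tau$-compact and $\rho'$-null, so Proposition \ref{neighborhoods} applies to it with $\epsilon = 2^{-n}$. By the compactness of $K_n$, the resulting $\tau$-open set contains $K_nU$ for some $\tau$-open neighborhood $U$ of $x$. As $\tau$ is second countable, we obtain for each $n$ a cover $(U_{n,m})_{m \in \N}$ of $Y$ by $\tau$-open sets such that
\begin{equation}\label{small}
  \mu(K_nU_{n,m}) \le 2^{-n}
\end{equation}
for all $\rho'$-invariant probability measures $\mu$. The sets $K_kU_{n,m}$ are $\tau$-open, and therefore Borel. From now on we use only the given topology of $X$.

Let $(V_n)_{n \in \N}$ list a basis for $X$, with each member appearing infinitely often. Let $Z_{n,m}$ be the set of $x \in X$ for which $m$ is least such that $U_{n,m} \cap V_n$ is non-meager in $[x]_F$. These sets are $G$-invariant, pairwise disjoint for fixed $n$, and Borel by Proposition \ref{quantifier}. Define
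\[
  A_n = \bigcup_m (U_{n,m} \cap Z_{n,m}), \qquad
  B = (X \setminus Y) \cup \bigcup_k \limsup_n K_kA_n,
\]
where $\limsup_n S_n = \bigcap_j \bigcup_{n \ge j} S_n$. The set $B$ is Borel, because $K_kA_n = \bigcup_m ((K_kU_{n,m}) \cap Z_{n,m})$. It is invariant, because every translate $gK_k$ is contained in some $K_l$.

To see that $B$ is $\rho$-null, let $\mu$ be a $\rho'$-invariant probability measure. Applying \eqref{small} to $\mu$ conditioned on each of the sets $Y \cap Z_{n,m}$ of positive measure gives
\[
  \mu(K_nA_n) \le \sum_m 2^{-n} \mu(Y \cap Z_{n,m}) \le 2^{-n}.
\]
As $B \cap Y \subseteq \limsup_n K_nA_n$, the Borel--Cantelli lemma shows that $B \cap Y$ is $\rho'$-null. It is therefore $\rho$-null, as is $X \setminus Y$.

To see that $B$ is comeager in an $F$-class $C$, note that it contains the intersection of the Borel sets $D_j = (X \setminus Y) \cup \bigcup_{n \ge j} A_n$. By the Baire property, it suffices to show that $D_j \cap V$ is non-meager in $C$ for every $j$ and every basic open set $V$ meeting $C$. This is clear if $V \setminus Y$ is non-meager in $C$. Otherwise $V \cap Y$ is non-meager in $C$. Fix $n \ge j$ with $V_n = V$, as well as the least $m$ for which $U_{n,m} \cap V$ is non-meager in $C$. Then $C \subseteq Z_{n,m}$, so $U_{n,m} \cap V \cap C \subseteq A_n \cap V \subseteq D_j \cap V$.
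\end{proof}

\section{Preservation of recurrence}\label{spectra}

Given a continuous action of $G$ on a Polish space $X$, let $F_G^X$ be the relation of having the same orbit closure. Two points are related exactly when they belong to the same open sets $GV$, as $V$ ranges over a countable basis. Consequently, $F_G^X$ is smooth and contains $E_G^X$, its classes are $G_\delta$, and the saturation of any open set $V$ is $GV$. In particular, it is admissible.

The following fact is due to Inselmann--Miller (see \cite[Proposition 1.5]{IM20}). We give their argument in the Borel case, where the topological zero-one law can replace their appeal to embeddings of $\mathbb{E}_0$.

\begin{proposition}\label{preservation}
Suppose that $G$ acts continuously on a Polish space $X$ and $B \subseteq X$ is an invariant Borel set that is comeager in every $F_G^X$-class. Then $G \action B$ has the same recurrence spectrum as $G \action X$.
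\end{proposition}

\begin{proof}
Suppose first that $\calF$ is in the spectrum of $G \action B$ and $F \supseteq E_G^X$ is smooth. Restricting $F$ to $B$ yields an $F$-class $D$ for which $B \cap D$ is $\calF$-recurrent. If a Borel set $A \subseteq D$ is $\sigma$-complete in $D$, then $A \cap B$ is $\sigma$-complete in $B \cap D$, so $\Delta(A) \supseteq \Delta(A \cap B) \in \calF$. Thus $D$ is $\calF$-recurrent.

Conversely, suppose that $\calF$ is in the spectrum of $G \action X$, and fix an $\calF$-recurrent $F_G^X$-class $C$. Every orbit in $C$ is dense in $C$, so the translates of any non-empty relatively open set $U \subseteq C$ cover $C$. By second countability, $U$ is $\sigma$-complete in $C$, and hence $\Delta(U) \in \calF$. It also follows that an invariant Borel set that is non-meager in $C$ is comeager in $C$, being comeager in some such $U$ and in all of its translates.

Now let $F \supseteq E_G^B$ be a smooth equivalence relation on $B$, as witnessed by $\pi \colon B \to 2^\N$. For each $n$, there is $c(n) \in \{0,1\}$ such that the invariant set $\{x \in B \mid \pi(x)(n) = c(n)\}$ is non-meager, and so comeager, in $C$. Then $D = \pi^{-1}(c)$ is an $F$-class that is comeager in $C$. If a Borel set $A \subseteq D$ is $\sigma$-complete in $D$, then it is non-meager in $C$, and therefore comeager in a non-empty relatively open set $U \subseteq C$. For each $g \in \Delta(U)$, the set $A \cap gA$ is comeager in $U \cap gU$, and hence non-empty. So $\Delta(A) \supseteq \Delta(U) \in \calF$, and $D$ is $\calF$-recurrent.
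\end{proof}

The main theorem of \cite{IM20} follows.

\begin{theorem}[Inselmann--Miller]
Suppose that $\rho$ is a Borel cocycle for a Borel action of a locally compact Polish group $G$ on a standard Borel space $X$, and all orbits are $\rho$-null. Then there is a $\rho$-null invariant Borel set $B \subseteq X$ such that $G \action B$ has the same recurrence spectrum as $G \action X$.
\end{theorem}

\begin{proof}
Use the Becker--Kechris theorem to make $X$ Polish and the action continuous. Apply Theorem \ref{generic} with $F = F_G^X$, and then Proposition \ref{preservation}.
\end{proof}

\end{document}
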